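\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[The critical-exponent Balian--Low theorem]{A short proof of the critical-exponent Balian--Low theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using winding numbers of closed curves and the Cauchy--Schwarz inequality, we give a short proof of Gautam's theorem: the Gabor system $\mathcal G(f,1,1)$ is not a frame for $L^2(\R)$ if $f\in H^{p/2}(\R)$ and $\hat f\in H^{p'/2}(\R)$ for conjugate exponents $1<p,p'<\infty$, or if $f\in H^{1/2}(\R)$ has compact support. The proof involves neither VMO nor any smoothing, and it shows that the lower frame inequality already fails.
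\end{abstract}

\maketitle

\section{Introduction}

The \emph{Gabor system} of $f\in L^2(\R)$ on the integer lattice is the family
\[
\mathcal G(f,1,1)=\{f_{m,k}\}_{m,k\in\Z},\qquad f_{m,k}(t)=e^{2\pi i mt}f(t-k).
\]
We say that it has \emph{lower frame bound} $A>0$ if
\begin{equation}\label{lower}
A\|h\|_2^2\le\sum_{m,k}|\langle h,f_{m,k}\rangle|^2\qquad\text{for all }h\in L^2(\R).
\end{equation}
It is a \emph{frame} if, in addition, the sum is at most $B\|h\|_2^2$ for some fixed $B<\infty$.

The generator of such a frame cannot be well localized in both time and frequency. The first result of this kind is due to Balian \cite{bal} and Low \cite{low}, whose argument was completed by Coifman and Semmes (see \cite{daub}).

\begin{theorem}[Balian--Low]\label{BLT}
No $f$ with $f,\hat f\in H^1(\R)$ generates a frame $\mathcal G(f,1,1)$.
\end{theorem}

One can trade regularity of $f$ for regularity of $\hat f$. The conditions $f\in H^{p/2}$ and $\hat f\in H^{q/2}$ exclude a frame when $\frac1p+\frac1q<1$, as follows from work of Gr\"ochenig \cite{groch}. When $\frac1p+\frac1q>1$, Benedetto, Czaja, Gadzi\'nski and Powell \cite{bcgp} showed that they permit even an orthonormal basis. An endpoint result on the critical line was obtained by Benedetto, Czaja, Powell and Sterbenz \cite{bcps}, and Gautam \cite{gau} then settled the whole line. Our purpose is to give a simple proof of Gautam's theorem, in the following slightly stronger form.

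\begin{theorem}\label{main}
Suppose that either
\begin{enumerate}
\item $f\in H^{p/2}(\R)$ and $\hat f\in H^{p'/2}(\R)$, where $1<p<\infty$ and $\frac1p+\frac1{p'}=1$; or
\item $f\in H^{1/2}(\R)$ and $f$ has compact support.
\end{enumerate}
Then $\mathcal G(f,1,1)$ has no lower frame bound. In particular, it is not a frame for $L^2(\R)$.
\end{theorem}

We first describe how the argument relates to the earlier ones. Like them, it starts from the Zak transform $Zf(x,y)$, which is bounded away from zero when \eqref{lower} holds. This would be topologically impossible if $Zf$ were continuous, but the hypotheses fall just short of continuity. Gautam replaces continuity by vanishing mean oscillation (VMO). He proves an anisotropic Sobolev embedding into VMO by Littlewood--Paley theory, and then applies a degree argument to local averages of $Zf$.

The simplest earlier proof we know, and the closest to ours, is that of Nitzan and Olsen \cite{no}. They show that the argument of $Zf$ must jump on every fine two-dimensional grid, and they estimate the measure of the set of jumps. Using the upper frame bound, they then compare the Zak transforms of $f$ and $\hat f$ with those of two mollifications. The outcome is a quantitative tail estimate which implies both parts of Gautam's theorem (see also \cite{np}).

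Our starting point is that continuity in \emph{one} variable is enough, and that it comes for free. After exchanging $f$ and $\hat f$ if necessary, the slice $y\mapsto Zf(x,y)$ is an absolutely convergent Fourier series for almost every $x$. It is therefore a closed curve with an ordinary winding number, and this number increases by one from $x$ to $x+1$. If we go from $x$ to $x+1$ in $n$ equal steps, one step must change the winding number, and so must move the curve by a definite amount. Thus \eqref{lower} forces
\begin{equation}\label{plan}
n\int_0^1\Big(\sum_{\ell\in\Z}\big|f(x+\tfrac1n-\ell)-f(x-\ell)\big|\Big)^2dx\ \ge\ 4A
\qquad(n=1,2,\dots).
\end{equation}
On the other hand, Cauchy--Schwarz and Plancherel show that the left side tends to $0$. These two statements, Lemma \ref{jump} and Proposition \ref{small} below, make up the proof.

Throughout, $\hat f(\xi)=\int f(t)e^{-2\pi i t\xi}\,dt$, and $H^{s}(\R)$ consists of the $f\in L^2(\R)$ with $\int|\xi|^{2s}|\hat f(\xi)|^2d\xi<\infty$. The constants implied by $\lesssim$ are absolute.

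\section{Background and preliminaries: The Zak transform and winding numbers}

The material in this section is classical; see \cite[Chapter 8]{book} for the Zak transform. For $f\in L^2(\R)$ and almost every $x$, the sequence $(f(x-\ell))_{\ell\in\Z}$ is square summable, and the \emph{Zak transform} is the Fourier series
\[
Zf(x,y)=\sum_{\ell\in\Z}f(x-\ell)e^{2\pi i\ell y}.
\]
By Parseval's identity in $y$, the map $Z$ is unitary from $L^2(\R)$ onto $L^2(Q_0)$, where $Q_0=[0,1)^2$. Shifting the index of summation gives
\begin{equation}\label{qp}
Zf(x+1,y)=e^{2\pi iy}Zf(x,y),\qquad Zf_{m,k}(x,y)=e^{2\pi i(mx-ky)}Zf(x,y).
\end{equation}

\begin{prop}\label{zak}
If \eqref{lower} holds, then $|Zf|^2\ge A$ almost everywhere on $\R^2$.
\end{prop}

\begin{proof}
Let $E=\{(x,y)\in Q_0:|Zf(x,y)|^2<A\}$ and $h=Z^{-1}\mathbf 1_E$. By \eqref{qp}, the numbers $\langle h,f_{m,k}\rangle$ are the Fourier coefficients of $\mathbf 1_E\overline{Zf}$ on $Q_0$. So \eqref{lower} reads $A|E|\le\int_E|Zf|^2$, which forces $|E|=0$. Finally, $|Zf|$ is $1$-periodic in each variable.
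\end{proof}

By a \emph{loop} we mean a continuous $1$-periodic map $\gamma:\R\to\C\setminus\{0\}$, and $\deg\gamma$ denotes its winding number about $0$. Multiplying a loop by $e^{2\pi iy}$ raises its winding number by one. We also need a form of Rouch\'e's principle:
\begin{equation}\label{rouche}
\deg\gamma\ne\deg\tilde\gamma\quad\Longrightarrow\quad
\max|\tilde\gamma-\gamma|\ \ge\ \min|\gamma|+\min|\tilde\gamma|.
\end{equation}
Indeed, if the winding numbers differ, then the homotopy $(1-s)\gamma+s\tilde\gamma$ must meet $0$. Hence $0$ lies on the segment from $\gamma(y)$ to $\tilde\gamma(y)$ for some $y$, and that segment has length $|\gamma(y)|+|\tilde\gamma(y)|$.

\section{The embedding into absolutely convergent Fourier series}

For a function $g$ on $\R$ and a positive integer $n$, put
\[
Sg(x)=\sum_{\ell\in\Z}|g(x-\ell)|,\qquad \Delta_ng(t)=g(t+\tfrac1n)-g(t).
\]
The $1$-periodic function $Sg$ measures the absolute convergence of the slices of $Zg$. We now show that the left side of \eqref{plan} tends to zero.

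\begin{prop}\label{small}
Let $f$ satisfy hypothesis (1) of Theorem \ref{main} with $p\le2$, or hypothesis (2). Then $Sf<\infty$ almost everywhere, and
\[
\lim_{n\to\infty}\ n\int_0^1(S\Delta_nf)^2\,dx=0.
\]
\end{prop}

\begin{proof}
Set $p=1$ in case (2). In both cases $\sin^2\theta\le|\theta|^p$ for real $\theta$, so Plancherel's theorem gives
\begin{equation}\label{planch}
n^p\|\Delta_nf\|_2^2=4\int n^p\sin^2(\pi\xi/n)\,|\hat f(\xi)|^2d\xi
\ \le\ 4\int|\pi\xi|^p|\hat f(\xi)|^2d\xi=:M<\infty.
\end{equation}

\emph{Case (2).} The sums defining $Sf(x)$ and $S\Delta_nf(x)$ have at most $K$ nonzero terms, with $K$ independent of $x$ and $n$. Hence $Sf<\infty$ almost everywhere, and by Cauchy--Schwarz
\[
n\int_0^1(S\Delta_nf)^2\,dx\le Kn\|\Delta_nf\|_2^2.
\]
This tends to $0$ by dominated convergence in \eqref{planch}, since $n\sin^2(\pi\xi/n)\to0$ for each $\xi$.

\emph{Case (1).} Write $q=p'\ge2$, so that $\int(1+|t|)^q|f(t)|^2dt<\infty$. For $N\ge1$ let $w(t)=1+|t/N|^q$. Since $1/w(t)\le\min(1,N^2/t^2)$, comparison with an integral gives $\sum_\ell 1/w(x-\ell)\lesssim N$ for all $x$. By Cauchy--Schwarz,
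\[
Sg(x)^2\lesssim N\sum_\ell w(x-\ell)\,|g(x-\ell)|^2,
\]
and therefore
\begin{equation}\label{carlson}
\int_0^1(Sg)^2\,dx\ \lesssim\ N\|g\|_2^2+N^{1-q}\int|t|^q|g(t)|^2dt.
\end{equation}
Taking $g=f$ shows that $Sf<\infty$ almost everywhere. Now fix $\varepsilon>0$ and take $g=\Delta_nf$ and $N=\varepsilon n^{p-1}$, which is at least $1$ for large $n$. The exponents are conjugate, that is, $(p-1)(q-1)=1$, so \eqref{carlson} and \eqref{planch} yield
\begin{equation}\label{final}
n\int_0^1(S\Delta_nf)^2\,dx\ \lesssim\ \varepsilon M+\varepsilon^{1-q}\int|t|^q|\Delta_nf(t)|^2dt.
\end{equation}
The last integral tends to $0$ as $n\to\infty$. Indeed, for any $R>1$ it is at most
\[
R^q\|\Delta_nf\|_2^2+4\int_{|t|>R-1}(1+|t|)^q|f(t)|^2dt,
\]
and we may let first $n\to\infty$ and then $R\to\infty$. Since $\varepsilon$ in \eqref{final} is arbitrary, the proposition follows.
\end{proof}

\section{The winding number argument}

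It remains to prove \eqref{plan}. No smoothness of $f$ is needed here.

\begin{lemma}\label{jump}
Let $f\in L^2(\R)$, and suppose that $Sf<\infty$ and $|Zf|^2\ge A>0$ almost everywhere. Then for every positive integer $n$,
\[
n\int_0^1(S\Delta_nf)^2\,dx\ \ge\ 4A.
\]
\end{lemma}

\begin{proof}
Fix a pointwise representative of $f$. Whenever $Sf(x)<\infty$, the slice
\[
\gamma_x(y)=\sum_\ell f(x-\ell)e^{2\pi i\ell y}
\]
is continuous in $y$. Call such an $x$ \emph{good} if $|\gamma_x(y)|\ge\sqrt A$ for every $y$. By Fubini's theorem and the continuity of the slices, almost every $x$ is good. So for almost every $x$, all of the points $x_j=x+j/n$, $0\le j\le n$, are good.

For such an $x$ we have $\gamma_{x_n}(y)=e^{2\pi iy}\gamma_{x_0}(y)$ by \eqref{qp}, and thus $\deg\gamma_{x_n}=\deg\gamma_{x_0}+1$. Hence $\deg\gamma_{x_{j+1}}\ne\deg\gamma_{x_j}$ for some $0\le j<n$. For this $j$, the triangle inequality and \eqref{rouche} give
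\begin{equation}\label{step}
S\Delta_nf(x_j)\ \ge\ \max|\gamma_{x_{j+1}}-\gamma_{x_j}|\ \ge\ 2\sqrt A.
\end{equation}
Consequently
\[
\sum_{j=0}^{n-1}\big(S\Delta_nf(x+j/n)\big)^2\ \ge\ 4A\qquad\text{for almost every }x.
\]
Integrate over $[0,1]$. By periodicity, each of the $n$ terms contributes $\int_0^1(S\Delta_nf)^2\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Fourier transform is unitary and sends $f_{m,k}$ to $(\hat f)_{-k,m}$, so \eqref{lower} holds for $f$ exactly when it holds for $\hat f$. Replacing $f$ by $\hat f$ interchanges $p$ and $p'$ in hypothesis (1), so in that case we may assume $p\le2$. If \eqref{lower} held, then $|Zf|^2\ge A$ almost everywhere by Proposition \ref{zak}, and Lemma \ref{jump} would contradict Proposition \ref{small}.
\end{proof}

\section{Remarks and acknowledgments}

\begin{enumerate}
\item The constant in Lemma \ref{jump} is sharp. For $f=\mathbf 1_{[0,1)}$ we have $|Zf|=1$, and equality holds with $A=1$ for every $n$.

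\item A remark in \cite{gau}, credited there to Gautam, Heil and Powell, relaxes compact support in hypothesis (2) to
$\sum_\ell\|f\|_{L^\infty[\ell,\ell+1]}<\infty$. Our argument covers this as well. The condition gives $Sf<\infty$ almost everywhere. It also gives an $R$ such that, for all $n$ and almost all $x$, the terms of $S\Delta_nf(x)$ with $|x-\ell|>R$ sum to at most $\sqrt A$. In \eqref{step} the remaining terms, at most $2R+1$ in number, then sum to at least $\sqrt A$. Applying Cauchy--Schwarz, summing in $j$ and integrating gives $A\le(2R+1)\,n\|\Delta_nf\|_2^2$. As before, the right side tends to $0$ when $f\in H^{1/2}(\R)$.

\item The theorem of Nitzan and Olsen \cite{no} gives more information about frames than Theorem \ref{main}: it bounds $\int_{|t|\ge R}|f|^2+\int_{|\xi|\ge L}|\hat f|^2$ below by a multiple of $1/(RL)$ for all $R,L\ge1$. We do not recover that estimate.

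\item Several ideas used above are borrowed. The winding number obstruction is the classical reason why a continuous Zak transform has a zero; see \cite[Lemma 8.4.2]{book}. Finding a jump on each translate of a grid and then averaging over the translates is the idea of \cite[Lemmas 1 and 2]{no}, where discrete winding numbers of the columns of the grid are compared. The scaling $N\sim n^{p-1}$ also appears there. Inequality \eqref{carlson} is of the type introduced by Carlson \cite{car}. The overall scheme is modeled on the fact that an integer-valued function in $H^{1/2}$ of an interval is constant; see Bourgain, Brezis and Mironescu \cite{bbm}. What is new here, to our knowledge, is the use of the unsmoothed slices of $Zf$, which reduces the theorem to the one-variable inequality \eqref{plan}.
\end{enumerate}

\end{document}
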